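\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ph}{{\varphi}}
\newcommand{\si}{{\sigma}}
\newcommand{\de}{{\delta}}
\newcommand{\ow}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Packing numbers of intrinsic metrics]{Packing numbers of intrinsic metrics on graphs of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All functions of finite energy on a weighted graph are bounded if and only if the graph is totally bounded in every metric which is intrinsic for a finite measure. We determine exactly how large the packing numbers $N(\eps)$ of such a metric can be. The only constraint is that $\sum_k\eps_k^2N(\eps_k)$ converges for every decreasing sequence for which $\sum_k\exp(-\eps_k/\eps_{k+1})$ converges. For regular growth, this amounts to integrability of $\eps N(\eps)/\log\log\log(1/\eps)$ at zero. If the graph is totally bounded in the length metric given by the inverse edge weights, the triple logarithm disappears. We also compute, for every graph and up to absolute constants, the worst packing at a single scale in terms of the resistance metric.
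\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Georgakopoulos, Haeseler, Keller, Lenz and Wojciechowski \cite{GHKLW} compared four notions of relative compactness for a connected weighted graph over a countably infinite set $X$. These involve the length metric $d$, the square root $\varrho$ of the resistance metric $r$, and the intrinsic metrics (see Section~\ref{s:setup} for definitions):
\begin{itemize}
\item[$(A)$] The space $(X,d)$ is totally bounded.
\item[$(B)$] The space $(X,\varrho)$ is totally bounded.
\item[$(C)$] The space $(X,\si)$ is totally bounded whenever $\si$ is intrinsic for a finite measure.
\item[$(D)$] Every function of finite energy is bounded.
\end{itemize}
Their main theorem gives $(A)\Rightarrow(B)\Rightarrow(C)\Rightarrow(D)$ for graphs without killing term. They called the graphs with property $(D)$ \emph{canonically compactifiable} and asked whether $(D)$ implies $(C)$. Puchert \cite{Pu} proved that it does.

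Condition $(C)$ says that the maximal number $N_\si(\eps)$ of points with mutual distances at least $\eps$ is finite. The aim of this paper is to replace finiteness by the best possible bound, under each of the hypotheses $(A)$, $(B)$ and $(D)$.

\medskip

At a single scale the answer is elementary. Let $s_n(\si)$ be the largest separation of $n+1$ points. We show in Theorem~\ref{t:single} that, for every graph and every $n$,
\[
\frac18\Big(\sum_{j=1}^n\frac1{s_j(r)}\Big)^{-1}\le\ \sup_\si s_n(\si)^2\ \le\ 4\Big(\sum_{j=1}^n\frac1{s_j(r)}\Big)^{-1},
\]
where $\si$ runs through the metrics intrinsic for a probability measure. Thus $(D)$ gives $N_\si(\eps)=O(\eps^{-2})$, and the critical dimension is two.

The main question is at how many scales one metric can come close to this bound. The logarithmic growth of resistance in the square lattice suggests the condition
\begin{equation}\label{e:naive}
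\int_0^1\eps N_\si(\eps)\,d\eps<\infty .
\end{equation}
This turns out to be the exact answer under $(A)$, but it is false under $(B)$ and $(D)$. Call a sequence $1\ge\eps_1>\eps_2>\dots>0$ \emph{sparse} if
\[
\sum_k\exp(-\eps_k/\eps_{k+1})<\infty .
\]
Our main result, Theorem~\ref{t:main}, states that $(D)$ implies
\begin{equation}\label{e:sparse}
\sum_k\eps_k^2N_\si(\eps_k)<\infty\quad\text{for every sparse sequence }(\eps_k),
\end{equation}
and that no better bound holds: every nonincreasing function with this property lies below $N_\si$ for some locally finite graph satisfying $(B)$ and some $\si$ intrinsic for a finite measure. No regularity of the function is needed. For regular growth, \eqref{e:sparse} becomes the integral test
\[
\int_0\frac{\eps N_\si(\eps)}{\log\log\log(1/\eps)}\,d\eps<\infty
\]
(Corollary~\ref{c:integral}). For instance, packing numbers as large as
\[
\frac{\eps^{-2}}{\log\frac1\eps\,\log\log\frac1\eps\,(\log\log\log\frac1\eps)^{\beta}}
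\]
occur under $(D)$ if and only if $\beta>0$, and under $(A)$ if and only if $\beta>1$.

\medskip

Section~\ref{s:geometry} treats a single scale and condition $(A)$. The bound \eqref{e:sparse} is proved in Section~\ref{s:analysis}, and the matching examples are built in Section~\ref{s:examples}. Section~\ref{s:summary} puts the results together.

\medskip

The closest earlier result is Puchert's theorem. Its proof produces a net whose size depends on the tail of the measure, and does not give a rate. Further work on finite resistance diameter and on intrinsic metrics of finite measure can be found in \cite{LSS,LPS}. There is also a link to probability: if $\si$ is intrinsic for a finite measure on a graph with $(D)$, then every process whose increments are bounded by $\si$ in $L^2$ is sample bounded. For that property Talagrand \cite{Tal} and Bednorz \cite{Bed} gave necessary conditions and sufficient conditions in terms of measures of balls. We do not use them, and we have not found \eqref{e:sparse} in that literature.

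Several tools are borrowed. Cable systems adapted to an intrinsic metric appear in \cite{Fol}. Selecting good scales by a bounded monotone quantity is the principle of quantitative differentiation, see e.g.\ \cite{CKN}. Our examples combine iterated substitution, in the spirit of Laakso \cite{Laa}, with the correspondence between networks and dissections of rectangles \cite{BSST}.

\section{The set up: Graphs, metrics and packing numbers}\label{s:setup}

In this section we fix notation and list the known facts that we use.

\subsection{Graphs and resistance}
A \emph{graph} over a countable set $X$ is a symmetric function $b:X\times X\to[0,\infty)$ with zero diagonal and $\sum_yb(x,y)<\infty$ for all $x$. Its edges are the pairs $e=\{x,y\}$ with $b(e)>0$. All graphs are connected, all functions are real valued, and $X$ is infinite unless stated otherwise. The energy of $f:X\to\R$ is
\[
\ow Q(f)=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2 .
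\]
We write $d$ for the path metric with edge lengths $1/b(e)$, and
\[
\varrho(x,y)=\sup\{|f(x)-f(y)|:\ow Q(f)\le1\},\qquad r=\varrho^2 .
\]
The following facts are known.
\begin{itemize}
\item[(F1)] The function $r$ is a metric, $r\le d$, and $(D)$ holds if and only if $\diam_r(X)<\infty$, see \cite[Theorem 4.3]{GHKLW} and \cite{LSS}.
\item[(F2)] For finite $F\subset X$, the form $g\mapsto\min\{\ow Q(f):f|_F=g\}$ is the energy of a graph $b_F$ over $F$, whose resistance metric is the restriction of $r$, see \cite[Chapter 2]{Kig}.
\item[(F3)] In a finite graph, $b(e)r(e)$ is the probability that $e$ belongs to the weighted uniform spanning tree (Kirchhoff's formula, see \cite[Chapter 4]{LP}). Hence $\sum_{e\subset Y}b(e)r(e)\le|Y|$ for each set $Y$ of vertices.
\end{itemize}

\subsection{Intrinsic metrics}
A pseudometric $\si$ is \emph{intrinsic} for a measure $m$ on $X$ if $\frac12\sum_yb(x,y)\si(x,y)^2\le m(x)$ for all $x$. The smallest total mass of such a measure is
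\[
\En(\si)=\sum_eb(e)\si(e)^2 .
\]
So $\si$ is intrinsic for a finite measure exactly when $\En(\si)<\infty$.

Let $N_\si(\eps)$ be the supremum of the cardinalities of the sets whose points have mutual distances at least $\eps$, and let
\[
s_n(\si)=\sup_{x_0,\dots,x_n}\ \min_{i\ne j}\si(x_i,x_j),\qquad n\ge1 .
\]
The letter $C$ denotes positive absolute constants which may change from line to line. A \emph{dyadic} number is an integer power of two.

\section{Geometry: Packing numbers via $r$ and $d$}\label{s:geometry}

In this section we prove the two estimates which need only elementary arguments.

\subsection{A single scale}
The formula $\varrho=\sup\{\si:\En(\si)\le1\}$ of \cite{GHKLW} concerns two points. The following theorem is a version for any number of points.

\begin{theorem}\label{t:single}
Let $b$ be a graph, $n\ge1$ and $h_n=\big(\sum_{j=1}^n1/s_j(r)\big)^{-1}\in(0,\infty]$. Then
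\[
\tfrac18h_n\le\sup\{s_n(\si)^2:\si\text{ a metric with }\En(\si)\le1\}\le4h_n .
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $x_0,\dots,x_n$ have mutual $\si$-distances at least $\eps>0$ and put $g_i=(\eps/2-\si(x_i,\cdot))_+$. These functions have disjoint supports, and the triangle inequality gives $\sum_i|g_i(y)-g_i(z)|\le\si(y,z)$. Hence $\sum_i\ow Q(g_i)\le1$. Moreover $\ow Q(g_i)\ge\eps^2/(4r_i)$, where $r_i=\min_{l\ne i}r(x_i,x_l)$. Order the points so that $r_0\ge r_1\ge\dots$. Then $x_0,\dots,x_j$ have mutual resistances at least $r_{j-1}$, so $r_{j-1}\le s_j(r)$. This gives $\eps^2\le4h_n$.

\emph{Lower bound.} Fix $0<t_j<s_j(r)$ for $1\le j\le n$. No $j$ open $r$-balls of radius $t_j/2$ cover $X$. So we can choose $F=\{x_0,\dots,x_n\}$ with $r(x_i,x_j)\ge t_j/2$ for $i<j$.

For $\de>0$ let $F_\de$ consist of the points of $F$ at resistance less than $\de$ from another point of $F$. Call $x_j$, $j\ge1$, late if $t_j<4\de$. The other points have mutual resistances at least $2\de$. Each of them that lies in $F_\de$ is therefore closer than $\de$ to a late point, and these late points are distinct. Thus $|F_\de|\le2|\{j:t_j<4\de\}|$. By (F2) and (F3),
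\[
\sum_eb_F(e)=\int_0^\infty\sum_{r(e)<\de}b_F(e)r(e)\,\frac{d\de}{\de^2}\le\int_0^\infty|F_\de|\,\frac{d\de}{\de^2}\le8\sum_{j=1}^n\frac1{t_j}.
\]
Let $f_i$ be the extension of $1_{\{x_i\}}$ from $F$ to $X$ with least energy, and set $\si(y,z)^2=\frac12\sum_i(f_i(y)-f_i(z))^2$. This pseudometric equals $1$ on distinct points of $F$, and $\En(\si)=\sum_eb_F(e)$. To obtain a metric at arbitrarily small extra cost, add $a(y)+a(z)$ for $y\ne z$, with a sufficiently small positive function $a$. Now normalize and let $t_j\uparrow s_j(r)$.
\end{proof}

Condition $(B)$ means $s_j(r)\to0$, and failure of $(D)$ means $s_j(r)=\infty$ for all $j$. So the theorem characterizes both conditions through intrinsic metrics.

\begin{corollary}
The sequence $\sup\{s_n(\si):\En(\si)\le1\}$ is $O(n^{-1/2})$ if and only if $(D)$ holds. It is $o(n^{-1/2})$ if and only if $(B)$ holds.
\end{corollary}

\subsection{Graphs of finite $d$-diameter}

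\begin{proposition}\label{p:d}
If $\diam_d(X)<\infty$, then every metric $\si$ satisfies
\[
\int_0^\infty\eps\,(N_\si(\eps)-1)\,d\eps\le100\,\En(\si)\diam_d(X).
\]
\end{proposition}

\begin{proof}
By monotone convergence it suffices to treat the packing numbers of a finite set $Y\subset X$. Join a root $o$ to each point of $Y$ by a path of $d$-length at most $2\diam_d(X)$, and take a shortest path tree of the union of these paths. Now give each edge $e$ of this tree the length $\si(e)$. The resulting tree metric dominates $\si$.

Split the tree into edge disjoint descending paths by always continuing along a longest branch. If $\ell_i$ are their lengths, the Cauchy--Schwarz inequality gives $\sum_i\ell_i^2\le2\En(\si)\diam_d(X)$. On each path with $\ell_i>\eps$ choose an $\eps$-dense set of at most $2\ell_i/\eps$ vertices. A path with $\ell_i\le\eps$, together with everything below its first edge, lies within $\eps$ of its top vertex. Hence the chosen vertices and $o$ are $2\eps$-dense. So the packing number of $Y$ at scale $5\eps$ is at most $1+\sum_{\ell_i>\eps}2\ell_i/\eps$, and the integral is at most $50\sum_i\ell_i^2$.
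\end{proof}

\section{Analysis: Packing numbers across scales}\label{s:analysis}

This section is devoted to the following inequality.

\begin{theorem}\label{t:upper}
Let $\diam_r(X)\le1$ and let $\si$ be a metric with $\En(\si)\le1$. Then, for every decreasing sequence $(\eps_k)$ in $(0,1]$,
\[
\sum_k\eps_k^2N_\si(\eps_k)\le C\Big(1+\sum_k\exp(-\eps_k/\eps_{k+1})\Big).
\]
\end{theorem}

Here is the plan. The bound on the resistance says that a Green operator has trace at most one, and we want each ball of radius $\eps$ to contribute about $\eps^2$ to this trace. If the mass grows by a factor $e^n$ across the ball, the useful test functions live at scale $\eps/n$ and contribute $(\eps/n)^2$ each. The distance from the centre yields only $n$ of them. To find $n^2$, we construct a second coordinate which is almost harmonic. Conservation of its flux forces the mass to spread out along this coordinate.

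Throughout the section $b$ and $\si$ are as in the theorem.

\subsection{The cable system and test functions}
Replace each edge $e$ by an interval of length $\si(e)$, with an arbitrary orientation, carrying $b(e)\si(e)$ times Lebesgue measure. This gives a measure $\mu$ of total mass $\En(\si)\le1$. Integrals and norms refer to $\mu$ and $L^2(\mu)$. Since $\si\le\varrho\le1$, all edges have length at most one. Let $\Lambda(\de)$ be the union of the edges longer than $\de$.

Let $H$ consist of the functions which are absolutely continuous on each closed edge and satisfy $Q(f):=\int f'^2<\infty$. If $\bar f$ is the linear interpolation of $f|_X$, then
\begin{equation}\label{e:interp}
\ow Q(f|_X)=Q(\bar f)\le Q(f),\qquad\int_e(f-\bar f)^2\le\si(e)^2\int_ef'^2 .
\end{equation}
As $\bar f$ is bounded, $H\subset L^2(\mu)$. The form $Q$ with domain $H$ is closed and densely defined. We denote its operator by $L$.

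\begin{definition}
Let $\de\le1$ be dyadic. A nonzero $g\in H$ is a \emph{$\de$-test function} if $\|1_{\Lambda(\de)}g\|\le\|g\|/10$ and there is $f\in H$ with
\[
\|f-g\|^2+\de^2Q(f)\le\|g\|^2/100 .
\]
We write $\nu(\de)$ for the maximal number of pairwise orthogonal $\de$-test functions, and $\nu(\de,B)$ if they are required to vanish outside $B$.
\end{definition}

\begin{lemma}\label{l:trace}
We have $\sum_\de\de^2\nu(\de)\le6$, where the sum is over dyadic $\de\le1$.
\end{lemma}

\begin{proof}
Fix $o\in X$. The functions in $H$ which are linear on edges and vanish at $o$ form a Hilbert space under $Q$. All point evaluations on it have norm at most one. Hence the singular values $\alpha_j$ of its embedding into $L^2(\mu)$ satisfy $\sum_j\alpha_j^2\le1$. Let $W$ be spanned by the constants and the singular vectors with $\alpha_j>\de$. Every $\bar f$ is within $L^2$-distance $\de Q(f)^{1/2}$ of $W$.

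Let $\chi=1-1_{\Lambda(\de)}$. By \eqref{e:interp}, the distance of a $\de$-test function $g$ from $\chi W$ is at most
\[
\|1_{\Lambda(\de)}g\|+\|g-f\|+2\de Q(f)^{1/2}\le\tfrac4{10}\|g\| .
\]
Bessel's inequality gives $\nu(\de)\le2\dim W=2+2|\{j:\alpha_j>\de\}|$. Multiply by $\de^2$ and sum.
\end{proof}

\subsection{An almost harmonic function}
The next lemma provides the second coordinate $u$. By (a), it is almost harmonic at most scales. By (b), its energy density is, in a weak sense, the slowly varying function $e^{2v}-1$. By (c), it can be degenerate only where test functions are easy to find.

\begin{lemma}\label{l:uv}
There is a nonincreasing function $\Phi:(0,1]\to[-2,9]$ such that for all $\eps,\gamma\in(0,1]$ there are $u\in D(L)$ and $0\le v\in H$ with the following properties.
\begin{itemize}
\item[(a)] $\eps^2(\|Lu\|^2+Q(v))\le2\,(\Phi(\eps/2)-\Phi(\eps)+\eps^2)$.
\item[(b)] For all bounded $\ph\in H$,
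\[
\int\ph\,e^{-v}\big(u'^2-(e^{2v}-1)\big)=2\eps^2Q(v,\ph).
\]
\item[(c)] If $g\in H$ and $|g'|\le1_S+\xi$ for a measurable set $S$ and some $\xi\in L^2(\mu)$, then there is $f\in H$ with
\[
Q(f)+\eps^{-2}\|f-g\|^2\le2\int_S|u'|+3\|\xi\|^2+\gamma\eps^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in D(L)$ and $v\in H$ set
\[
J_\eps(u,v)=\int\big(6|u'|-u'^2-e^{-v}(1+u'^2)-e^v\big)-\eps^2\big(\|Lu\|^2+Q(v)\big),
\]
and let $\Phi(\eps)=\sup J_\eps$. We have $J_\eps\le9$ and $J_\eps(0,0)\ge-2$. Choose $u,v$ with $J_\eps(u,v)\ge\Phi(\eps)-\gamma\eps^2$.

Replacing $v$ by $v_+$ does not decrease $J_\eps$. On the nonnegative functions in $H$, the functional $-J_\eps(u,\cdot)$ is convex, lower semicontinuous and coercive for the form norm. So we may assume that $v\ge0$ and that $v$ maximizes $J_\eps(u,\cdot)$ over $H$. Then (b) is the Euler--Lagrange equation, and (a) follows from $J_{\eps/2}(u,v)\le\Phi(\eps/2)$.

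For (c) take $f=(1+\eps^2L)^{-1}g$. Then
\[
q:=Q(f)+\eps^{-2}\|f-g\|^2=Q(f)+\eps^2\|Lf\|^2=Q(g,f).
\]
Average the two inequalities $J_\eps(u\pm f,v)\le J_\eps(u,v)+\gamma\eps^2$. Since $|s+t|+|s-t|=2\max\{|s|,|t|\}$ and $e^{-v}\le1$, we get
\[
6\int(|f'|-|u'|)_+\le2q+\gamma\eps^2 .
\]
Therefore
\[
q\le\int_S|f'|+\|\xi\|\sqrt q\le\int_S|u'|+\frac q3+\frac{\gamma\eps^2}6+\frac q6+\frac32\|\xi\|^2,
\]
which gives (c).
\end{proof}

\subsection{Measures on a cylinder}
Let $\T=\R/\Z$. Dyadic arcs in $\T$ and dyadic squares in $\T\times\R$ are half open, and $tS$ is the square concentric with $S$ with $t$ times its side. For a measure $\lambda$ on $\T\times[0,1)$ we write $\lambda(I,\rho)=\lambda(I\times(-\infty,\rho))$. The following lemma turns approximate conservation of flux into a large family of squares on which $\lambda$ is doubling.

\begin{lemma}\label{l:cylinder}
For every $\kappa\ge1$ there are $i_0$ and $C_0$ with the following property. Let $i\ge i_0$, $n\ge1$, $E>0$, and let $\lambda$ be a measure on $\T\times[0,1)$ with $\lambda(\T,\frac14)\ge2^{i-5}E$ and $\lambda(\T,1)\le e^nE$. Assume that
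\begin{equation}\label{e:flux}
\lambda(I,\rho)\le\kappa\,\lambda(I',\rho')+q^{30}E
\end{equation}
whenever $q\ge i$ is dyadic, $I,I'$ are dyadic arcs of length $1/q$ whose midpoints have distance $\Delta$, and $\rho+\Delta/4\le\rho'\le1$.

Then there is a family of dyadic squares, with areas summing to at least $1/1600$, such that each member $S$ has side $s\in[n^{-2},\frac18]$ and satisfies
\[
3S\subset\T\times(-\infty,1),\qquad\lambda(3S)\le C_0\lambda(S),\qquad\lambda(S)\ge q^{30}E
\]
for some dyadic $q\ge\max\{i,1/s\}$.
\end{lemma}

\begin{proof}
Let $K=8\kappa^2$ and $k_0=\lceil\sqrt i\rceil$. For $k\ge k_0$ let $q_k$ be the dyadic number in $[k^2,2k^2)$. If $i_0$ is large, then $k_0\ge256$, and $q_{k+1}\le2q_k$ and $q_k^{32}\le K^{k-2}$ for all $k\ge k_0$.

Fix $t\in\T$. Let $I_k\ni t$ be the dyadic arc of length $1/q_k$ and put
\[
\rho_k=\max\{\rho\le1:q_k\lambda(I_k,\rho)\le K^kE\},\qquad g_k=\rho_{k+1}-\rho_k .
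\]
The maximum exists by left continuity. We have $\rho_k\ge0$, and $g_k\ge0$ since $q_{k+1}\le2q_k$. If $\rho_k<1$, then $e^k\le K^k/q_k<e^n$. So $\rho_k=1$ for $k\ge n$.

For $k=k_0+1$, some dyadic arc $I$ of length $1/q_k$ has $q_k\lambda(I,\frac14)\ge2^{i-5}E$. By \eqref{e:flux},
\[
q_k\lambda(I_k,\tfrac12)\ge(2^{i-5}-q_k^{31})E/\kappa>K^kE
\]
if $i_0$ is large. Hence $\sum_{k>k_0}g_k\ge\frac12$. Call $k>k_0$ \emph{useful} if $g_k\ge32/k^2$ and $g_{k-1}\le4g_k$. The gaps $g_k$ violating the first condition sum to at most $\frac18$, and those violating the second to at most $\frac14$. So the useful gaps sum to at least $\frac18$.

Let $k$ be useful, let $s$ be the dyadic number in $(g_k/16,g_k/8]$, and let $I\ni t$ be the dyadic arc of length $s$. Then $s\ge2/k^2\ge1/q_{k-1}$ and $k<n$. Split $I$ into arcs of length $1/q_k$, compare each of them with $I_k$ by \eqref{e:flux}, and sum. Do the same with $I$ and $I_{k-1}$, and with $3I$ and $I_{k+1}$. All midpoint distances are at most $2s$, and we obtain
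\begin{align*}
\lambda(I,\rho_k+s)&\ge sK^kE/(2\kappa),\\
\lambda(I,\rho_{k-1}-s)&\le2\kappa sK^{k-1}E,\\
\lambda(3I,\rho_k+3s)&\le6\kappa sK^{k+1}E .
\end{align*}
Thus $I\times[\rho_{k-1}-s,\rho_k+s)$ has mass at least $sK^{k-1}E$. Its height is at most $66s$. So it meets a dyadic square $S$ over $I$ with
\[
\lambda(S)\ge sK^{k-1}E/67\ge q_k^{30}E .
\]
The square $3S$ lies below height $\rho_k+3s<1$, whence $\lambda(3S)\le402\kappa K^2\lambda(S)$. Finally, the segment $\{t\}\times[\rho_k,\rho_{k+1}]$ is covered by $S$ stretched vertically about its centre by the factor $200$.

Collect these squares for all $t$. The stretched squares meet each vertical line in length at least $\frac18$, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{The contribution of one ball}
For $z\in X$ let $\si_z$ be the linear interpolation of $\si(z,\cdot)$, so that $|\si_z'|\le1$. Given $\eps$, a real number $n\ge1$ and functions $u,v$ as in Lemma~\ref{l:uv}, we collect all error terms in the measure
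\begin{equation}\label{e:pi}
\pi=\big(\eps^2(Lu)^2+\eps^2v'^2+1_{\Lambda(\eps/n^3)}+e^{-n}\big)\mu .
\end{equation}

\begin{proposition}\label{p:ball}
There are absolute constants $\gamma\in(0,1]$ and $n_0\ge2$ with the following property. Let $\eps\le1$, $n\ge n_0$, and let $u,v$ be given by Lemma~\ref{l:uv} for $\eps$ and $\gamma$. Let $B=\{\si_z<\eps\}$. If some vertex lies outside $B$ and $\pi(B)\le\gamma\eps^2$, then
\[
\sum_{\eps/n^3\le\de\le\eps}\de^2\nu(\de,B)\ge\eps^2/C .
\]
\end{proposition}

\begin{proof}
We take $\gamma=2^{-i_0-8}$ with a large integer $i_0$. The constants $C$ and $\kappa$ below do not depend on $i_0$, so $i_0$ can be chosen after them.

\smallskip
\emph{Step 1: A radius at which the mass doubles.}
Let $V(\rho)=\mu\{\si_z<\rho\eps\}$. The function $(\eps/16-\si_z)_+$ equals $\eps/16$ at $z$, vanishes at some vertex and has energy at most $V(\frac1{16})$. As $r\le1$, this gives $V(\frac1{16})\ge2^{-8}\eps^2=2^{i_0}\gamma\eps^2$. Starting at $\frac1{16}$, increase the radius successively by $2i^{-2}$, $i=i_0,i_0+1,\dots$, for as long as each step more than doubles $V$. This stops, because $V\le1$. So there are $i\ge i_0$ and $\rho_*\le\frac18$ with
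\[
V_*:=V(\rho_*)\ge2^i\gamma\eps^2\ge2^i\pi(B),\qquad V(\rho_*+2i^{-2})\le2V_* .
\]
Put $\xi=i^{11}\eps|v'|1_B$. Then $\|\xi\|^2\le i^{22}2^{-i}V_*$.

\smallskip
\emph{Step 2: The degenerate case.}
Suppose that $v\le i^{-10}$ on at least half of the mass of $\{\si_z<\rho_*\eps\}$. Let
\[
h=\max\{i^2(\si_z/\eps-\rho_*),\ i^{10}v-1\}.
\]
Then $\mu\{h\le0\}\ge V_*/2$. The set $\{h<2\}$ lies in $B$ and has mass at most $2V_*$. On it, $v\le3i^{-10}$ and $\eps i^{-2}|h'|\le1+\xi$. Lemma~\ref{l:uv}(b) with $\ph=\min\{1,(2-h)_+\}$ gives
\[
\int_{\{h<1\}}u'^2\le Ci^{-10}V_*+C\int_{\{h<2\}}\xi(1+\xi)\le Ci^{-10}V_* .
\]
Hence $\int_{\{h<1\}}|u'|\le Ci^{-5}V_*$. Let $g=\eps i^{-2}\min\{1,(1-h)_+\}$. Then $\|g\|^2\ge\eps^2i^{-4}V_*/2$ and $|g'|\le1_{\{h<1\}}+\xi$. Lemma~\ref{l:uv}(c) provides $f$ with
\[
\|f-g\|^2+\eps^2Q(f)\le C\eps^2i^{-5}V_*\le Ci^{-1}\|g\|^2 .
\]
Also $\|1_{\Lambda(\eps/n^3)}g\|^2\le\eps^2i^{-4}\pi(B)\le2^{1-i}\|g\|^2$. So $g$ is a $\de$-test function for the dyadic $\de\in(\eps/2,\eps]$, and the proposition holds in this case.

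\smallskip
\emph{Step 3: Coordinates in the remaining case.}
From now on
\[
\mu\{\si_z<\eps/8,\ v>i^{-10}\}\ge2^{i-1}\pi(B).
\]
Cut $[i^{-10},\infty)$ into intervals $[v_0,v_0+i^{-11}/8)$, and associate with each the set $\Sigma=B\cap\{|v-v_0|<i^{-11}\}$. Every point lies in at most $16$ of these sets. So for one of the intervals
\[
\mu\{\si_z<\eps/8,\ v_0\le v<v_0+i^{-11}/8\}\ge2^{i-5}E,\qquad E:=\pi(\Sigma)>0 .
\]
Fix this $v_0$ and define
\[
p=e^{2v_0}-1,\qquad w=\frac u{\sqrt p},\qquad x=\frac{96\,w}\eps\bmod1,\qquad y=\frac{\si_z}\eps+i^{11}|v-v_0| .
\]
Then $\{y<1\}\subset\Sigma$. On this set $\eps x'=96w'$ and $\eps|y'|\le1+\xi$. Moreover
\begin{equation}\label{e:errors}
\int_\Sigma\xi^2\le i^{22}E,\qquad\eps^2\int_\Sigma(Lw)^2\le i^{10}E .
\end{equation}
Let $\lambda$ be the image of $\mu|_{\{y<1\}}$ under $(x,y)$. Then $\lambda(\T,\frac14)\ge2^{i-5}E$ and $\lambda(\T,1)\le e^nE$. We identify a function on $\T\times\R$ with its composition with $(x,y)$.

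\smallskip
\emph{Step 4: The energy measure of $w$ is comparable to $\mu$.}
Let $q\ge i$ and $E_q=q^{27}E$. Let $\psi:\T\times\R\to[0,1]$ be $q^2$-Lipschitz and vanish for $y\ge1$. We claim that
\begin{equation}\label{e:compare}
\int\psi^2\le2\int\psi^2w'^2+E_q,\qquad\int\psi^2w'^2\le2\int\psi^2+E_q .
\end{equation}
Apply Lemma~\ref{l:uv}(b) to $\ph=\psi^2$ and multiply by $e^{v_0}/p=1/(2\sinh v_0)\le i^{10}/2$. On $\Sigma$, both $e^{v_0-v}$ and $(e^{2v}-1)/p$ differ from $1$ by at most $C/i$. Therefore
\begin{align*}
\Big|\int\psi^2(w'^2-1)\Big|&\le\frac Ci\int\psi^2(1+w'^2)+Cq^2\int\xi\psi\,(|w'|+1+\xi)\\
&\le\frac14\int\psi^2(1+w'^2)+Cq^4\int_\Sigma\xi^2 .
\end{align*}
By \eqref{e:errors} the last term is at most $E_q/2$, and \eqref{e:compare} follows.

\smallskip
\emph{Step 5: Conservation of flux.}
We prove \eqref{e:flux} with an absolute constant $\kappa$. The case $I=I'$ is trivial. Otherwise, after rotating $\T$ and possibly changing the sign of $w$, the arcs $I$ and $I'$ have endpoints $0,1/q$ and $l/q,(l+1)/q$ with $1\le l\le q/2$. We have $\rho+l/(4q)\le\rho'\le1$.

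Let $a$ be the piecewise linear function which rises from $0$ to $1$ on $[-\frac12,\frac54]$, equals $1$ on $[\frac54,l+\frac14]$, falls to $0$ on $[l+\frac14,l+\frac34]$ and vanishes elsewhere. Let $\zeta$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $\zeta'(t)=-30t^2(1-t)^2$ in between. Both $\sqrt\zeta$ and $\sqrt{|\zeta'|}$ are Lipschitz. Represent $x$ in $[-\frac14,\frac34)$, put $t=64q(y-\rho)-2qx-2$, and define
\begin{gather*}
F=e^xa(qx)^2\zeta(t),\qquad G=64q\,e^xa(qx)^2|\zeta'(t)|,\\
T=2q\,e^xa(qx)a'(qx)\zeta(t).
\end{gather*}
Where $a(qx)\ne0$, we have $\zeta(t)=1$ for $y\le\rho+1/(64q)$ and $\zeta(t)=0$ for $y\ge\rho'-1/(64q)$. Since $\partial_xF=F+T+G/32$ and $\partial_yF=-G$, the identity $\int F\,Lw=Q(w,F)$ reads
\begin{equation}\label{e:green}
\eps\int F\,Lw=96\int(F+T)w'^2+\int G\,(3w'^2-\eps y'w').
\end{equation}

The square roots of $F/C$ and $G/(Cq)$ are $Cq$-Lipschitz with values in $[0,1]$, so \eqref{e:compare} applies to them. As $|\eps y'w'|\le w'^2+1+\xi^2$, the last integral in \eqref{e:green} is at least
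\[
\int G\,(2w'^2-1-\xi^2)\ge-CqE_q .
\]
As $F\le3$, the left side of \eqref{e:green} is at most
\[
\int F^2+\eps^2\int_\Sigma(Lw)^2\le6\int Fw'^2+CE_q .
\]
We conclude that $\int Tw'^2\le CqE_q$.

There are $Cq$-Lipschitz functions $\psi_1,\psi_2$ with values in $[0,1]$ such that $T\ge q\psi_1^2/C-Cq\psi_2^2$. Here $\psi_1$ equals $1$ on $I\times(-\infty,\rho]$ and vanishes for $y\ge\rho+1/(64q)$, while $\psi_2$ vanishes outside $I'\times(-\infty,\rho')$. Hence
\[
\int\psi_1^2w'^2\le C\int\psi_2^2w'^2+CE_q .
\]
Applying \eqref{e:compare} on both sides gives $\lambda(I,\rho)\le\kappa\lambda(I',\rho')+CE_q$, which implies \eqref{e:flux}.

\smallskip
\emph{Step 6: Test functions.}
Lemma~\ref{l:cylinder} now applies. Let $S$ be one of the resulting squares, with $s$ and $q$ as in that lemma. Let $g_S$ be a $(2/s)$-Lipschitz function on $\T\times\R$ with values in $[0,1]$ which equals $1$ on $S$ and vanishes outside the interior of $2S$. Use \eqref{e:errors}, and \eqref{e:compare} with a cutoff function between $2S$ and $3S$. This gives
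\[
(s\eps)^2Q(g_S)\le C(\lambda(3S)+E_q)\le C\lambda(S)\le C\|g_S\|^2 .
\]
Moreover $\|1_{\Lambda(\eps/n^3)}g_S\|^2\le E\le\|g_S\|^2/100$. Let $\de$ be the largest dyadic number below $s\eps/C_1$, for a large absolute constant $C_1$. Then $\de\ge\eps/n^3$ if $n_0\ge2C_1$, and $g_S$ is a $\de$-test function vanishing outside $B$.

The squares of a given side fall into four classes such that the functions $g_S$ in one class have disjoint supports. Distinct sides give distinct $\de$. Since the areas $s^2$ sum to at least $1/1600$, the proof is complete.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $n_k$ be the least of the three ratios $\eps_j/\eps_{j+1}$ with $j=k,k+1,k+2$. It suffices to bound the sum by $C(1+\sum_ke^{-n_k})$. Theorem~\ref{t:single} gives $\eps_k^2N_\si(\eps_k)\le5$, which takes care of the indices with $n_k<n_0$. The remaining $\eps_k$ decrease at least geometrically with ratio $\frac12$. So we may also discard the indices with $N_\si(\eps_k)=1$.

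Fix a remaining $k$. Put $\eps=\eps_k/2$ and $n=n_k$, and let $\pi_k$ be the measure \eqref{e:pi}. Take $N_\si(\eps_k)$ vertices $z$ with mutual distances at least $2\eps$. The balls $B=\{\si_z<\eps\}$ are disjoint, because $\si_z+\si_{z'}\ge\si(z,z')$ on the whole cable system. Let $U_k$ be their union and $W_k=[\eps/n^3,\eps]$. Each ball either has $\pi_k(B)>\gamma\eps^2$ or satisfies the conclusion of Proposition~\ref{p:ball}. Hence
\[
\eps_k^2N_\si(\eps_k)\le C\sum_{\de\in W_k}\de^2\nu(\de)+C\pi_k(U_k).
\]
Since $W_k\subset[\eps_{k+3}/2,\eps_k/2]$, every number lies in at most four of the $W_k$. By Lemma~\ref{l:trace} the first terms sum to at most $C$. By Lemma~\ref{l:uv}(a),
\[
\pi_k(U_k)\le2\big(\Phi(\eps_k/4)-\Phi(\eps_k/2)+\eps_k^2\big)+e^{-n_k}+\mu\big(U_k\cap\Lambda(\eps/n^3)\big).
\]
The increments of $\Phi$ are taken over nonoverlapping intervals, so they sum to at most $11$.

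It remains to sum the last term. Suppose that an edge $e$ with $\si(e)\ge4\eps$ meets the ball around $z$. Then $\si_z<\eps$ at one endpoint and $\si_z\ge\frac34\si(e)$ at the other. So the ball meets $e$ only within distance $2\eps$ of an endpoint. Thus every edge satisfies
\[
\mu(e\cap U_k)\le\mu(e)\min\{1,2\eps_k/\si(e)\}.
\]
The edge $e$ contributes for the index $k$ only if $\si(e)\in W_k$ or $\eps_k<2\si(e)$. The first happens at most four times, and the second gives a geometric series. The total contribution of $e$ is therefore at most $C\mu(e)$, and $\sum_e\mu(e)\le1$.
\end{proof}

\textbf{Remark.} The summability of $b$ plays no role in this proof, so a killing term $c\not\equiv0$ can be included. Add a vertex $*$ with $b(x,*)=c(x)$. If $(b,c)$ is canonically compactifiable, the enlarged network has finite resistance diameter. After scaling, Theorem~\ref{t:upper} then applies to every metric on $X\cup\{*\}$ with $\En(\si|_X)+\sum_xc(x)\si(x,*)^2<\infty$.

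\section{Examples: Planar packing numbers with small resistance}\label{s:examples}

In this section we show that the bounds obtained so far are optimal. We first construct finite networks and then attach them to a ray.

\subsection{Finite networks}
We think of an edge as a rectangle of \emph{length} $\ell$ and \emph{width} $w$, with weight $b=w/\ell$ and area $w\ell$. If $\si$ is the path metric given by the lengths, then $\En(\si)$ is at most the total area.

\begin{proposition}\label{p:block}
Let $n\ge8$ be dyadic, $M=2n$, and let $\mathcal L$ be a set of $k$ nonnegative integers. There is a finite graph with resistance diameter at most $C(k+2^n)$ and a metric $\si$ with $\En(\si)\le1$ such that
\[
N_\si(\de)\ge\frac1{16\de^2}\qquad\text{for all dyadic }\de\in[M^{-l-1},M^{-l})\text{ with }l\in\mathcal L .
\]
\end{proposition}

\begin{proof}
\emph{The building block.} Let $\Gamma$ have as vertices the points $(t,h)\in\Z^2$ with $t+h$ even and $0\le h\le\min\{t,2n-t\}$. Edges of length $1/M$ lead from $(t,h)$ to $(t+1,h\pm1)$. The terminals are $(0,0)$ and $(2n,0)$. The edges between the heights $h-1$ and $h$ form a zigzag path, which we call level $h$. Let $P_h$ be the path between the terminals which climbs to level $h$, traverses it and descends. Send the flow $2^{-h}$ along $P_h$ for $1\le h<n$ and the flow $2^{1-n}$ along $P_n$. The width of an edge is the total flow through it. On level $h$ it equals $2^{-h}$ or $2^{1-h}$.

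The potential $t/M$ induces exactly this unit flow. So the terminals have effective resistance $1$ and distance $1$, and the total area is $1$. Level $h$ has area at most $2^{1-h}$, and each of its edges has $1/b\le2^h/M$. By descending to height zero and then following level $1$, we see that a vertex of height at most $h$ has resistance at most $2+2^h/n$ to $(0,0)$.

For dyadic $s$ with $1\le s\le n$, consider the vertices $(st,sh)$ with $t+h$ even and $h\ge1$. There are at least $n^2/(2s^2)$ of them. Their distances from each other and from the terminals are at least $s/M$.

\emph{The substitution.} Start with one edge of length and width $1$, with initial vertex $o$. Each edge $e$ carries a number $\beta(e)$, initially $1$. Go through $l\in\mathcal L$ in increasing order and put $\eps=M^{-l}$. Call an edge \emph{active} if $w\ge\eps$ and $\beta(e)\le1+24k$. Cut each active edge into squares of side $\eps$. That is, replace it by a path of $\ell/\eps$ steps, each consisting of $w/\eps$ parallel edges. These numbers are integers, since all lengths and widths are dyadic and $\ell\ge\eps$. Then replace each square by a copy of $\Gamma$ with lengths and widths multiplied by $\eps$. A new edge on level $h$ receives the number $\beta(e)+2+2^{h+1}/n$.

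These operations preserve the area, as well as distances and resistances between existing vertices. By induction, the resistance from $o$ to the initial vertex of $e$ is at most $\beta(e)-\ell/w$. As $\beta$ never exceeds $3+24k+2^{n+1}/n$, the bound on the resistance diameter follows.

\emph{At each step the active edges have area at least $\frac12$.} Follow a random line of descent of edges, chosen according to area. At each substitution, the conditional expectation of the increase of $\beta$ is at most
\[
2+\sum_{h=1}^n2^{1-h}\,2^{h+1}/n=6 .
\]
By Markov's inequality, $\beta$ exceeds $1+24k$ with probability at most $\frac14$. An edge has $w<M^{-l}$ at step $l$ only if it arose at a step $l'<l$ from an edge of $\Gamma$ of width less than $M^{l'-l}$. This has probability at most $\sum_{l'<l}2M^{l'-l}\le\frac14$.

So step $l$ creates at least $\eps^{-2}/2$ copies of $\Gamma$. For dyadic $\de=s\eps/M\in[\eps/M,\eps)$, each copy contains at least $\eps^2/(8\de^2)$ of the vertices described above. A path leaving a copy passes through one of its terminals. Hence all these vertices have mutual distances at least $\de$.
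\end{proof}

\textbf{Remark.} For large $J$, take $n$ between $\frac14\log_2J$ and $\frac12\log_2J$, and let $\mathcal L$ consist of all $l$ with $M^{-l}>2^{-J}$. We get $\En(\si)\le1$ and $N_\si(\de)\ge\de^{-2}/16$ for all dyadic $\de\in[2^{-J},1)$, with resistance diameter $O(J/\log\log J)$. The square grid with the same mass and packing numbers has resistance diameter of order $J$.

\subsection{Infinite graphs}
In the next two propositions $\Theta:(0,1]\to[1,\infty)$ is nonincreasing. We use the ray with vertices $o_0,o_1,\dots$ in which the edge $\{o_i,o_{i+1}\}$ has weight $2^i$ and length $2^{-i}$. It has finite $d$-length and contributes a finite amount to $\En$.

\begin{proposition}\label{p:exampleB}
If $\sum_k\eps_k^2\Theta(\eps_k)<\infty$ for every sparse sequence, then there are a locally finite graph satisfying $(B)$ and a metric $\si$ with $\En(\si)<\infty$ and $N_\si\ge\Theta$ on $(0,1]$.
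\end{proposition}

\begin{proof}
It suffices to achieve $N_\si(2^{-j})\ge\Theta(2^{-j})$ for all large $j$, since we can then multiply $\si$ by a large constant. Put $a_j=4^{-j}\Theta(2^{-j})$. Every infinite set of dyadic scales contains a sparse sequence, so $a_j\to0$. Hence the classes
\[
\mathcal J_i=\{j:4^{-i-1}<a_j\le4^{-i}\},\qquad i\ge8,
\]
are finite and contain all large $j$. Go through the indices class by class. Select $j\in\mathcal J_i$ if its distance from all previously selected indices exceeds $\log_2(4i)$. Let $\mathcal S$ be the set of selected indices.

\smallskip
\emph{Claim.} $\sum_{j\in\mathcal S}a_j<\infty$.

Otherwise, since $a_j\to0$, there are $j_1<j_2<\dots$ in $\mathcal S$ with $\sum_ka_{j_k}=\infty$ and $\sum_ka_{j_k}^2<\infty$. If $j_k\in\mathcal J_i$, then $2^{j_{k+1}-j_k}\ge4i$ and $e^{-4i}\le a_{j_k}^2$. So $(2^{-j_k})$ is sparse, contrary to the assumption. This proves the claim.

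\smallskip
Let $n_i$ be the dyadic number in $(i/2,i]$. For $j\in\mathcal J_i$ put $\de_j=2^{i-j-2}$, which is less than $1$ because $\Theta\ge1$. Apply Proposition~\ref{p:block} with $n=n_i$ and the smallest set $\mathcal L$ which covers these scales $\de_j$. Every $j\in\mathcal J_i$ is within $\log_2(4i)$ of a selected index of class at most $i$. Each element of $\mathcal L$ covers at least $\log_2i$ consecutive dyadic scales. So $k_i=|\mathcal L|$ is at most $C$ times the number of selected indices of class at most $i$, and
\[
\sum_i4^{-i}k_i\le C\sum_{j\in\mathcal S}a_j<\infty .
\]

Multiply the metric of the resulting graph $G_i$ by $2^{2-i}$. Its packing number at scale $2^{-j}$ is then at least $4^{j-i}\ge\Theta(2^{-j})$ for $j\in\mathcal J_i$. The product $p_i$ of $\En$ and the resistance diameter of $G_i$ is at most $C4^{-i}(k_i+2^i)$, so it is summable. Choose $\omega_i\to0$ with $\sum_ip_i/\omega_i<\infty$. Multiply the weights of $G_i$ by a constant so that its resistance diameter becomes $\omega_i$, and identify one of its vertices with $o_i$. The resulting graph is locally finite and totally bounded for $r$. Its path metric has the required properties.
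\end{proof}

\begin{proposition}\label{p:exampleA}
If $\int_0^1\eps\Theta(\eps)\,d\eps<\infty$, then there are a locally finite tree satisfying $(A)$ and a metric $\si$ with $\En(\si)<\infty$ and $N_\si\ge\Theta$ on $(0,1]$.
\end{proposition}

\begin{proof}
Put $k_j=\lceil\Theta(2^{-j-1})\rceil$ and choose $\omega_j\to\infty$ with $\sum_j\omega_j4^{-j}k_j<\infty$. Attach $k_j$ leaves to $o_j$ by edges of weight $\omega_j$ and length $2^{-j}$, and take the path metric.
\end{proof}

\section{Summary and outlook}\label{s:summary}

\subsection{The optimal form of condition $(C)$}
Let $(P)$ be one of the conditions $(A)$--$(D)$. We say that a nonincreasing function $\Theta:(0,1]\to[1,\infty)$ \emph{occurs under $(P)$} if some graph satisfying $(P)$ has a metric $\si$, intrinsic for a finite measure, with $N_\si\ge\Theta$ on $(0,1]$.

\begin{theorem}\label{t:main}
A graph is canonically compactifiable if and only if \eqref{e:sparse} holds for every metric $\si$ which is intrinsic for a finite measure. Moreover, for every nonincreasing $\Theta:(0,1]\to[1,\infty)$ the following statements hold.
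\begin{itemize}
\item[(a)] For each of the conditions $(B)$, $(C)$ and $(D)$, the function $\Theta$ occurs under that condition if and only if $\sum_k\eps_k^2\Theta(\eps_k)<\infty$ for every sparse sequence $(\eps_k)$.
\item[(b)] The function $\Theta$ occurs under $(A)$ if and only if $\int_0^1\eps\Theta(\eps)\,d\eps<\infty$.
\end{itemize}
In both cases the graph can be taken locally finite.
\end{theorem}

\begin{proof}
Assume $(D)$ and $\En(\si)<\infty$. By (F1) we can multiply $b$ by a constant, and divide $\si$ by a constant larger than one, so that Theorem~\ref{t:upper} applies. Dividing a sparse sequence by such a constant leaves it sparse. So \eqref{e:sparse} holds. Conversely, every $\eps\le1$ is the first term of a sparse sequence. So \eqref{e:sparse} for all $\si$ implies $(C)$, and hence $(D)$ by \cite{GHKLW}.

Statement (a) follows from this, from Proposition~\ref{p:exampleB} and from $(B)\Rightarrow(C)\Rightarrow(D)$. Statement (b) follows from Propositions~\ref{p:d} and~\ref{p:exampleA}.
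\end{proof}

\begin{corollary}\label{c:integral}
If $\Theta$ occurs under $(D)$, then
\[
\int_0^{1/100}\frac{\eps\,\Theta(\eps)}{\log\log\log(1/\eps)}\,d\eps<\infty .
\]
The converse holds if $\eps^2\Theta(\eps)$ is nondecreasing near zero.
\end{corollary}

\begin{proof}
Put $a(\eps)=\eps^2\Theta(\eps)$. Define a sparse sequence by $\eta_1=1$ and $\eta_k/\eta_{k+1}=2\log(k+2)$. For large $k$, the number $\log(1/\eta_k)$ is comparable to $k\log\log k$. Hence the intervals $[\eta_{k+1},\eta_k]$ have mass comparable to $1$ for the measure $d\eps/(\eps\log\log\log(1/\eps))$.

In each of these intervals choose a point where $a$ is at least half of its supremum. The points with even $k$ form a sparse sequence, and so do those with odd $k$. So Theorem~\ref{t:main} gives the first statement.

Now let $a$ be nondecreasing near zero and let the integral be finite. Then $\sum_ka(\eta_k)<\infty$. Let $(\eps_k)$ be sparse and $S=\sum_k\exp(-\eps_k/\eps_{k+1})$. At least half of the first $k$ ratios are at least $\log(k/(2S))$. So, for large $k$,
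\[
\eps_{k+1}\le\big(\log(k/(2S))\big)^{-k/2}\le\eta_{\lfloor k/4\rfloor}.
\]
Hence $\sum_ka(\eps_k)<\infty$, and Theorem~\ref{t:main} applies.
\end{proof}

\subsection{A problem}
The networks of Proposition~\ref{p:block} resemble Laakso graphs, which embed poorly into Hilbert space. We do not know whether this is necessary for the failure of \eqref{e:naive}.

\begin{problem}
Suppose that $(D)$ holds, that $\En(\si)<\infty$, and that $(X,\si)$ embeds isometrically into a Hilbert space. Does \eqref{e:naive} follow?
\end{problem}

\end{document}
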